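\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\foF}{\mathfrak{F}}
\newcommand{\foN}{\mathfrak{N}}
\newcommand{\foX}{\mathfrak{X}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\KT}{\mathrm{K3}^{[n]}}
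\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title{Global Torelli for Enriques Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global Torelli theorem for Enriques manifolds of arbitrary index and deformation type. On each component of the marked moduli space, the period map is generically injective and misses precisely a locally finite arrangement of hyperplanes. Birational classes correspond to the orbits of an arithmetic group. We make this explicit for quotients of Hilbert schemes, moduli spaces of sheaves and generalized Kummer varieties, and answer questions of Oguiso and Schr\"oer.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An \emph{Enriques manifold} is a quotient $Y=X/G$ of a hyperk\"ahler manifold by a nontrivial finite group that acts freely. The group is then cyclic, and its order $d$ is the \emph{index} of $Y$. The notion goes back to Oguiso and Schr\"oer \cite{OS1} and to Boissi\`ere, Nieper-Wi\ss kirchen and Sarti \cite{BNS}. In \cite{OS2}, Oguiso and Schr\"oer constructed a moduli space $\shM_L$ of marked Enriques manifolds with a period map $p:\shM_L\ra\shD_L$, and proved the \emph{Local Torelli Theorem}, which says that $p$ is \'etale. Denisi, Tsakanikas and Xie \cite{DTX} extended the local theory to singular varieties. For Enriques surfaces, Horikawa \cite{Ho} and Namikawa \cite{Na} proved much more: isomorphism classes correspond to the points of an arithmetic quotient from which one divisor is removed.

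Our main result is a \emph{Global Torelli Theorem} of this kind in all dimensions, with no assumption on the index, the Betti numbers or the deformation type. Let $\shM\subset\shM_L$ be the connected component of a marked Enriques manifold $Y$, and $\shD\subset\shD_L$ the component to which it maps. We define two locally finite hyperplane arrangements $\shH\subset\shH_K$ in $\shD$, and show that
$$
p(\shM)=\shD\smallsetminus\shH .
$$
The map $p:\shM\ra\shD$ is an isomorphism exactly over the complement of $\shH_K$, and each of its fibers is an explicit set of chambers (Theorem \ref{global torelli}). Furthermore, there is an arithmetic group $\Gamma$ for which periods give a bijection
$$
\{\text{deformations of }Y\}/\text{birational equivalence}\ \lra\ \Gamma\backslash(\shD\smallsetminus\shH).
$$
The same group governs isomorphism and deformation equivalence (Theorem \ref{classes}). Deformations are always understood in the large, and through Enriques manifolds.

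The proof rests on Verbitsky's Torelli theorem for hyperk\"ahler manifolds \cite{Ve}. For $\KT$ type, Joumaah \cite{Jo} and Boissi\`ere, Camere and Sarti \cite{BCS} deduced from it a description by chambers of the moduli of nonsymplectic automorphisms of prime order. Brandhorst and Cattaneo \cite{BC} treat finite groups, recorded through their action on $H^2(X,\ZZ)$. Our use of chambers follows these authors. An Enriques manifold, however, is not determined by $X$ and the action on $H^2(X,\ZZ)$. One has to show that the action on $X$ itself has no monodromy around $\shH$, and that it is compatible with the birational maps between nonseparated points. We do this by extending the action to Markman's universal family \cite{Ma2}, and by showing that these birational maps can be chosen canonically.

For $\KT$ type and index two, the theorem takes a purely lattice-theoretic form (Theorem \ref{hodge torelli}). This settles Questions 3.7 and 3.8 of \cite{OS2} for the manifolds
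$$
\Hilb^n(S)/G\quadand M_H(v)/G
$$
attached to an Enriques surface $S/G$. Their period maps have the same image as for Enriques surfaces. For fixed $S$ and $n$ they are all birational, but the number of their deformation classes tends to infinity with $n$. Macr\`\i\ and Mongardi \cite{MM} had shown, by an extension of the construction to twisted sheaves, that $\KT$ type comprises more than one deformation class of Enriques manifolds. We also find the exact locus over which the period map for $\Hilb^n(S)/G$ fails to be injective.

Finally, we turn to generalized Kummer varieties. Here eighteen pairwise nonbirational Enriques manifolds may share the same covering and the same action on $H^2$, and the period map need not be surjective.

\section{Hyperk\"ahler manifolds and the universal family}
\label{Universal}

Let $L$ be a lattice, and $\foN$ a connected component of the moduli space of hyperk\"ahler manifolds $X$ marked by an isometry $\phi:H^2(X,\ZZ)\ra L$. It comes with the period map
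$$
P:\foN\lra\Omega=\{[\sigma]\in\PP(L_\CC)\mid(\sigma,\sigma)=0,\ (\sigma,\overline{\sigma})>0\}.
$$
The group $O(L)$ acts on markings, and the stabilizer of $\foN$ is the \emph{monodromy group} $\Mon$. Isomorphisms act on cohomology by direct image. We write $\Aut_0(X)$ for the group of automorphisms that are trivial on $H^2(X,\ZZ)$. We need the following known results.

\begin{itemize}
\item[(H1)] The map $P$ is a surjective local isomorphism, and $\Mon\subset O(L)$ has finite index (\cite{Hu1}, \cite{Ve}).

\item[(H2)] There is a $\Mon$-invariant set $\Delta\subset L$ of primitive vectors of negative square, the MBM or \emph{wall classes}, with the following property. Taking K\"ahler cones gives a bijection from $P^{-1}(\omega)$ to the set of connected components of
$$
C_\omega\smallsetminus\bigcup_{\delta\in\Delta\cap\omega^\perp}\delta^\perp .
$$
Here $C_\omega$ is one of the two cones of positive vectors in $L_\RR\cap\omega^\perp$, and it varies continuously with $\omega\in\Omega$ (\cite{Ve}; \cite{Ma1}, Theorem 5.16; \cite{AV1}; \cite{AV2}). If $L$ has rank at least five, the squares of the wall classes are bounded \cite{AV3}.

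\item[(H3)] A bimeromorphic map $f:X\dashrightarrow X'$ of hyperk\"ahler manifolds is an isomorphism in codimension one and induces a Hodge isometry $f_*$ on $H^2$. If $(X,\phi)\in\foN$, then $(X',\phi f_*^{-1})\in\foN$. If $f_*$ takes some K\"ahler class to a K\"ahler class, then $f$ is an isomorphism (\cite{Hu1}; \cite{Hu2}; \cite{Ma1}, Section 3).

\item[(H4)] The groups $\Aut_0(X)$ are finite and form a local system in every family (\cite{Hu1}, Proposition 9.1; \cite{HT}, Theorem 2.1). There is a marked family $\foX\ra\foN$ whose fiber $(X_x,\phi_x)$ represents $x$, and every local system on $\foN$ is constant (\cite{Ma2}, Theorem 1.1 and Lemma 2.1).
\end{itemize}

Let $\Pi$ be the group of automorphisms of $\foX$ that cover the action of some $\gamma\in\Mon$ on $\foN$ and induce $\gamma$ on the marked cohomology of the fibers.

\begin{proposition}
\label{extension}
Each isomorphism $f:X_x\ra X_{x'}$ between two fibers extends to a unique element of $\Pi$. In particular, $\Pi$ is an extension of $\Mon$ by $\Aut_0(X_x)$.
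\end{proposition}

\proof
The isometry $\gamma=\phi_{x'}f_*\phi_x^{-1}$ sends $x$ to $x'$, so it lies in $\Mon$. Consider the sheaf on $\foN$ of isomorphisms $\foX\ra\gamma^*\foX$ inducing $\gamma$. Locally, $\foX$ is a universal Kuranishi family. Thus the stalk at $t$ is the set of isomorphisms $X_t\ra X_{\gamma t}$ inducing $\gamma$, which is nonempty. So the sheaf is a torsor under the local system $\Aut_0$. By (H4) it is constant, and $f$ extends to a unique global section.
\qed

\medskip
Huybrechts showed that nonseparated points of $\foN$ give bimeromorphic manifolds. We need to know that his construction involves no choices.

\begin{proposition}
\label{canonical maps}
For all $x,x'\in\foN$ with $P(x)=P(x')$, there are bimeromorphic maps $c_{x,x'}:X_x\dashrightarrow X_{x'}$ with the following properties:
\begin{enumerate}
\item We have $\pi\circ c_{x,x'}=c_{\pi x,\pi x'}\circ\pi$ for all $\pi\in\Pi$.
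\item If $f:X_x\dashrightarrow X_{x'}$ is bimeromorphic and $\phi_{x'}f_*=\phi_x$, then $f\circ c_{x,x'}^{-1}$ is an automorphism.
\end{enumerate}
\end{proposition}

\proof
Choose a ball $B\subset\Omega$ around $\omega=P(x)$, and sections $s,s':B\ra\foN$ of $P$ through $x$ and $x'$. Let $B^\circ\subset B$ be the complement of all $l^\perp$ with $0\neq l\in L$. By (H2), the open set where $s=s'$ contains $B^\circ$. So the diagonals $Z_t\subset X_{s(t)}\times X_{s'(t)}$, $t\in B^\circ$, form a continuous family of cycles in $s^*\foX\times_Bs'^*\foX$. After shrinking $B$, we may endow both factors with smooth families of K\"ahler forms. By the Fujiki relation, the volume of $Z_t$ is a polynomial in the two K\"ahler classes, viewed in $L_\RR$. It therefore stays bounded near $\omega$. By Bishop's theorem, the $Z_t$ with $t$ near $\omega$ lie in a set of cycles that is compact and metrizable for the topology of currents.

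Let $\Sigma$ be the set of all limits of sequences $Z_{t_i}$ with $t_i\in B^\circ$ and $t_i\ra\omega$. Each small ball around $\omega$ meets $B^\circ$ in a nonempty connected set, because only countably many complex hypersurfaces were removed. Thus $\Sigma$ is a decreasing intersection of nonempty compact connected sets, and so is nonempty, compact and connected.

According to the proof of \cite{Hu1}, Theorem 4.3, each member of $\Sigma$ has the form $Z+\sum m_iW_i$ with $m_i>0$. Here $Z$ is the graph of a bimeromorphic map $X_x\dashrightarrow X_{x'}$, and the $W_i$ dominate neither factor. By (H3) and (H4) there are only countably many such graphs. The cycles containing a given $Z$ form a closed subset of $\Sigma$, and these subsets are pairwise disjoint. Sierpi\'nski's theorem says that a compact connected Hausdorff space has no nontrivial partition into countably many closed sets. Hence only one graph occurs. It defines $c=c_{x,x'}$. Property (i) holds because $\pi$ carries the limit set for $(x,x')$ to the limit set for $(\pi x,\pi x')$.

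For (ii) we argue as in \cite{Hu2}. Each cycle in $\Sigma$ acts on $H^2$ as $\phi_{x'}^{-1}\phi_x=f_*$. A component $W_i$ acts as zero unless its image $D_i\subset X_{x'}$ is a divisor. In that case it sends a K\"ahler class $\alpha$ to a positive multiple of $D_i$. So $f_*\alpha-c_*\alpha=\sum a_iD_i$ with all $a_i>0$, and
$$
0=(f_*\alpha)^2-(c_*\alpha)^2=\sum a_i(f_*\alpha+c_*\alpha,D_i).
$$
Every summand is positive, since $\alpha$ pairs positively with the strict transforms of $D_i$. Therefore no $D_i$ occurs, and $f_*=c_*$. Now apply (H3) to $f\circ c^{-1}$.
\qed

\section{Period maps and global Torelli}
\label{Torelli}

We use the setup of \cite{OS2}, Section 2. The deck group of an Enriques manifold of index $d$ is identified with $G=\mu_d(\CC)$ by its action on $H^{2,0}(X)$. The lattice $L$ now carries an action of $G$, and markings are required to be equivariant. The period domain is $\shD_L=\Omega\cap\PP(L_{\CC,1})$, where $L_{\CC,1}$ is the eigenspace of the identity character.

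Fix a marked Enriques manifold $(Y,\phi)$. Let $\shM\subset\shM_L$, $\shD\subset\shD_L$ and $\foN$ be the connected components containing $(Y,\phi)$, its period and its covering $(X,\phi)$, respectively. Put
$$
M=L^G\quadand N=M^\perp\subset L.
$$
The lattice $M$ has signature $(1,*)$ and is orthogonal to $\shD$. Since $\shD$ is connected, the cone $C=C_\omega\cap M_\RR$ does not depend on $\omega\in\shD$. We identify the ample cone of a marked Enriques manifold with the invariant part of the K\"ahler cone of its covering.

For $\omega\in\shD$, an \emph{$\omega$-chamber} is a connected component of the complement in $C$ of all $\delta^\perp$ with $\delta\in\Delta\cap\omega^\perp$. For very general $\omega$, the set $\Delta\cap\omega^\perp$ consists of the wall classes orthogonal to all of $\shD$, and we speak of \emph{generic chambers}. Each $\omega$-chamber lies in a unique generic chamber. Let $K$ be the generic chamber containing the ample cone of $Y$, and define
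$$
\shH=\bigcup_{\delta\in\Delta\cap N}\shD\cap\delta^\perp
\quadand
\shH_K=\bigcup_{\delta\in\Delta,\ \delta^\perp\cap K\neq\emptyset}\shD\cap\delta^\perp .
$$
Clearly $\shH\subset\shH_K$. By the definition of $K$, none of these $\delta^\perp$ contains $\shD$.

\begin{lemma}
\label{locally finite}
The arrangements $\shH$ and $\shH_K$ are locally finite.
\end{lemma}

\proof
We may assume $\dim\shD>0$. Suppose first that $L$ has rank at least five. Let $T\subset L$ be the primitive sublattice whose complexification is the sum of the eigenspaces of all faithful characters. Then $T$ has signature $(2,*)$, and $T^\perp\supset M$ has signature $(1,*)$. Write $\delta=\delta'+\delta''$ with $\delta'\in T^*$ and $\delta''\in T_\QQ^\perp$. If $\delta^\perp$ meets $K$, then $\delta''^2\leq0$, so $\delta'^2\geq\delta^2$ is bounded below by (H2). The spaces $T_\RR\cap\omega^\perp$ are negative definite. Hence only finitely many such $\delta'$ are orthogonal to some point $\omega$ of a given compact subset of $\shD$. As $\shD\cap\delta^\perp=\shD\cap\delta'^\perp$, this case is done.

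If the rank is at most four, then $\dim\shD>0$ forces $d=2$ and $M=\ZZ h$, with $h$ ample on $X$. Now $\shH_K=\shH$. By (H2), the set $\shD\smallsetminus\shH$ consists of the periods of those members of $\foN$ on which $h$ is ample. By the polarized Torelli theorem (\cite{Ma1}, Theorems 1.10 and 8.4), it is the preimage of a nonempty Zariski open subset of an arithmetic quotient of $\shD$. This quotient is a curve, so $\shH$ is closed and discrete.
\qed

\medskip
Identify $X$ with the corresponding fiber of $\foX$. By Proposition \ref{extension}, the deck transformations extend to a homomorphism
$$
\lambda:G\lra\Pi .
$$
Let $\foF\subset\foN$ be the set of $G$-fixed points with period in $\shD$. Then $G$ acts through $\lambda$ on each $X_x$ with $x\in\foF$. Proposition \ref{canonical maps} (i) shows that \emph{the maps $c_{x,x'}$ are equivariant for $x,x'\in\foF$.}

\begin{proposition}
\label{fixed locus}
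\begin{enumerate}
\item The map $P:\foF\ra\shD$ is \'etale. Taking invariant K\"ahler cones identifies its fiber over $\omega$ with the set of $\omega$-chambers.
\item For a generic chamber $K'$, let $\foF_{K'}\subset\foF$ be the set of points whose invariant K\"ahler cone lies in $K'$. These sets are the connected components of $\foF$, and each has image $\shD\smallsetminus\shH$.
\item The group $G$ acts freely on $X_x$ for all $x\in\foF$.
\end{enumerate}
\end{proposition}

\proof
(i) A point of $\foF$ has a $G$-stable neighborhood in $\foN$ on which $P$ is injective. Since $G$ fixes $\shD$ pointwise, $\foF$ is open in $P^{-1}(\shD)$. By (H2), a point over $\omega\in\shD$ is fixed if and only if its K\"ahler cone is $G$-stable. By averaging, this holds if and only if the cone meets $M_\RR$. The nonempty intersections with $M_\RR$ are open, convex and disjoint, and they cover the complement of the walls in $C$. So they are the $\omega$-chambers.

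(ii) The open cone $K'$ is covered by the countably many $\delta^\perp$ with $\delta\in\Delta\cap\omega^\perp$ if and only if one of them contains $M_\RR$, that is, if and only if $\omega\in\shH$. This gives the image. An invariant K\"ahler cone contains a rational class. This class is ample and remains so at nearby points of $\foF$. Hence $\foF_{K'}$ is open.

Suppose that $\foF_{K'}$ is the disjoint union of two open sets. Their images are open. They are also disjoint, because $\foF_{K'}$ has only one point over each very general period. By Lemma \ref{locally finite} the space $\shD\smallsetminus\shH$ is connected, so one of the two sets is empty.

(iii) The fixed locus of an element of $G$ in $\foX|_\foF$ is proper over $\foF$, and smooth over $\foF$ by local linearization. Thus freeness is a locally constant property, and it holds on $\foF_K$. Any $x\in\foF$ has the same period as some $x'\in\foF_K$, and $c_{x,x'}$ is an equivariant birational map of projective manifolds. For a finite cyclic group, the existence of a fixed point is invariant under such maps, by a result of Koll\'ar and Szab\'o (\cite{RY}, Proposition A.2; compare \cite{MM}, Lemma 3.4). Applying this to the subgroups of $G$, we see that the action on $X_x$ is free.
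\qed

\medskip
We obtain marked Enriques manifolds $Y_x=X_x/G$ for all $x\in\foF$. They lead to the \emph{Global Torelli Theorem}:

\begin{theorem}
\label{global torelli}
Let $\shM$ be any connected component of the moduli space of marked Enriques manifolds. With the above notation, the following hold for $p:\shM\ra\shD$.
\begin{enumerate}
\item The image is $\shD\smallsetminus\shH$.
\item Taking ample cones gives a bijection from the fiber over $\omega$ to the set of $\omega$-chambers contained in $K$.
\item The map is an isomorphism over $\shD\smallsetminus\shH_K$. Each fiber over $\shH_K\smallsetminus\shH$ has at least two points.
\item Distinct points of a fiber are nonseparated, and the corresponding Enriques manifolds are birational.
\end{enumerate}
\end{theorem}

\proof
Let $\shM'\subset\shM_L$ be the open and closed set of points with covering in $\foN$ and period in $\shD$. Passing to the covering gives a map $u:\shM'\ra\foF$. The family $(\foX|_\foF)/G$ yields a holomorphic section $s_\lambda:x\mapsto Y_x$ of $u$. It commutes with the period maps, which are \'etale by Proposition \ref{fixed locus} and \cite{OS2}, Theorem 2.4. So $s_\lambda$ is an open embedding.

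The same construction can be started from any point of $\shM'$. It gives a lift $\lambda':G\ra\Pi$ of the action on $L$, and a section $s_{\lambda'}$ through that point. Suppose that $s_\lambda(x)=s_{\lambda'}(x)$ for one $x$. Then the two actions on $X_x$ are conjugate under an element of $\Aut_0(X_x)$. By Proposition \ref{extension}, its extension to $\foX$ conjugates $\lambda$ into $\lambda'$. This extension acts trivially on $L$, so $s_\lambda=s_{\lambda'}$ everywhere.

Thus the complement of $s_\lambda(\foF)$ in $\shM'$ is a union of open sets $s_{\lambda'}(\foF)$. So $s_\lambda(\foF)$ is open and closed in $\shM_L$, and $s_\lambda$ identifies $\foF_K$ with $\shM$.

Now (i) and (ii) follow from Proposition \ref{fixed locus}. For $\omega\notin\shH_K$, the cone $K$ is itself an $\omega$-chamber. For $\omega\in\shH_K\smallsetminus\shH$, some wall cuts $K$ into two open parts, and each contains an $\omega$-chamber. This gives (iii). Any neighborhoods of two points over $\omega$ meet over the dense set $\shD\smallsetminus\shH_K$. Finally, $c_{x,x'}$ descends to a birational map $Y_x\dashrightarrow Y_{x'}$.
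\qed

\section{Birational classes and deformation classes}
\label{Classes}

We now remove the markings. Let $\Gamma\subset O(L)$ be the image of the group of all $\pi\in\Pi$ that commute with $\lambda(G)$ and preserve $\shD$. It acts on $\foF$, on $\shD\smallsetminus\shH$ and on the set of generic chambers.

\begin{theorem}
\label{classes}
The group $\Gamma$ has finite index in the centralizer of $G$ in $O(L)$. For $x,x'\in\foF$, the following hold:
\begin{enumerate}
\item $Y_x$ and $Y_{x'}$ are isomorphic if and only if $x'\in\Gamma x$.
\item The Enriques manifolds birational to $Y_x$ are, up to isomorphism, precisely the $Y_{x''}$ with $x''\in\foF$ and $P(x'')=P(x)$.
\item $Y_x$ and $Y_{x'}$ are birational if and only if $P(x')\in\Gamma P(x)$.
\item $Y_x$ and $Y_{x'}$ are deformation equivalent if and only if their generic chambers lie in the same $\Gamma$-orbit.
\end{enumerate}
In particular, the birational classes of deformations of $Y$ correspond bijectively to the points of $\Gamma\backslash(\shD\smallsetminus\shH)$.
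\end{theorem}

\proof
By (H1), the elements of the centralizer that lie in $\Mon$ and preserve $\shD$ form a subgroup of finite index. Its preimage in $\Pi$ acts by conjugation on the finite set of lifts $G\ra\Pi$ of the action on $L$. The stabilizer of $\lambda$ has image $\Gamma$, which gives the first assertion.

A birational map of Enriques manifolds lifts to a birational map of the coverings that conjugates one deck group into the other. It respects the characters on $H^{2,0}$, so it is equivariant (compare \cite{OS2}, Theorem 4.1).

(i) An isomorphism $Y_x\ra Y_{x'}$ lifts to an equivariant isomorphism $X_x\ra X_{x'}$, which extends to some $\pi\in\Pi$. By the uniqueness in Proposition \ref{extension}, $\pi$ commutes with $\lambda(G)$. It maps $P(x)$ to $P(x')$, hence preserves $\shD$. The converse is clear.

(ii) The maps $c_{x,x''}$ show that these $Y_{x''}$ are birational to $Y_x$. Conversely, let $Y'=X'/G$ be birational to $Y_x$, with equivariant lift $f:X_x\dashrightarrow X'$. By (H3), the pair $(X',\phi_xf_*^{-1})$ defines a point $x''\in\foF$ with $P(x'')=P(x)$. Identify $X'$ with $X_{x''}$ as marked manifolds. By Proposition \ref{canonical maps}, the map $f\circ c_{x,x''}^{-1}$ is an automorphism, and it conjugates the action via $\lambda$ into the deck action of $Y'$. Hence $Y'\simeq Y_{x''}$.

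Statement (iii) follows from (i) and (ii). For (iv), recall that $s_\lambda(\foF)$ is a union of components of $\shM_L$. So the deformations of $Y_x$ are the $Y_{x''}$ with $x''$ in the same component of $\foF$ as $x$. Now use (i) and Proposition \ref{fixed locus} (ii).
\qed

\section{Applications of global Torelli}
\label{Applications}

Suppose that $X$ has dimension $2n\geq4$ and is of $\KT$ type or of generalized Kummer type. Set $e=-2$ in the first case and $e=0$ in the second. Then $L=v^\perp$ for a primitive vector $v$ in an even unimodular lattice $\Lambda$, where $v^2=2n-2$ and $v^2=2n+2$, respectively. Up to isometries of $\Lambda$, this embedding is canonical and invariant under parallel transport (\cite{Ma1}, Section 9; \cite{Wi}). Call $a\in\Lambda$ a \emph{wall vector} if its projection to $L_\QQ$ has negative square and
\begin{equation}
\label{wall}
a^2\geq e\quadand 2|(a,v)|\leq v^2 .
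\end{equation}
The wall classes are the primitive vectors proportional to the projections of wall vectors (\cite{BM}, \cite{BHT}, \cite{Yo}; see \cite{KLM}, Section 2).

Let $R$ be the orthogonal complement of $M$ in $\Lambda$. It is the saturation of $N\oplus\ZZ v$, and inherits a Hodge structure in which $v$ has type $(1,1)$. If $d=2$, then $n$ is odd, and the involution $g$ extends uniquely to $\Lambda$. We write $gv=\epsilon v$ with $\epsilon=\pm1$, and put
$$
\kappa=\{\delta\in N\mid\delta+v\in2\Lambda\}=\{\delta\in N\smallsetminus2N\mid(\delta,L)\subset2\ZZ\}.
$$
The two descriptions agree because the cyclic group $L^*/L$ has only one element of order two. The set $\kappa$ is empty or a coset of $2N$.

\begin{proposition}
\label{explicit image}
The arrangement $\shH$ consists of the $\shD\cap a^\perp$ for all nonzero $a\in R$ satisfying \eqref{wall}. If $d=2$ and $\epsilon=1$, it consists of the $\shD\cap\delta^\perp$ with
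$$
\delta\in N,\quad e\leq\delta^2<0,\qquad\text{or}\qquad\delta\in\kappa,\quad 4e-v^2\leq\delta^2<0 .
$$
\end{proposition}

\proof
The projection of $a$ lies in $N_\QQ$ if and only if $a\in R$. If $a\neq0$ satisfies \eqref{wall}, its projection is nonzero. If moreover $a\in R$ is orthogonal to some $\omega\in\shD$, the projection lies in the negative definite space $N_\RR\cap\omega^\perp$, so $a$ is a wall vector. This proves the first assertion.

Now let $d=2$ and $\epsilon=1$. For $a\in R$ we have $a+ga=kv$ with $k\in\ZZ$, and $2(a,v)=kv^2$. Up to the sign of $a$, condition \eqref{wall} leaves $k=0$ and $k=1$. The former means $a\in N$. The latter means $a=(v+\delta)/2$ with $\delta\in\kappa$, and then $4a^2=v^2+\delta^2$.
\qed

\begin{theorem}
\label{hodge torelli}
Let $Y,Y'$ be Enriques manifolds of $\KT$ type, with the same dimension $2n\geq4$ and the same index $d$.
\begin{enumerate}
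\item They are birational if and only if some equivariant Hodge isometry $L\ra L'$ extends to an isometry $\Lambda\ra\Lambda'$.
\item For $d=2$, they are birational if and only if there is a Hodge isometry $R\ra R'$ with $v\mapsto\pm v'$.
\item For $d=2$ and $\epsilon=\epsilon'=1$, they are birational if and only if there is a Hodge isometry $N\ra N'$ that maps $\kappa$ onto $\kappa'$.
\end{enumerate}
\end{theorem}

\proof
The conditions are necessary by (H3).

(i) By \cite{Ma1}, Theorem 9.8, an isometry $L\ra L'$ is a parallel transport operator if it extends to $\Lambda$ and preserves the natural orientation of positive $3$-spaces. The latter can be achieved by a change of sign. So $Y'$ has a marking whose covering is a point $x'\in\foF$ with the period of $Y$. For $\KT$ type we have $\Aut_0=1$ (see \cite{Ma2}, Section 1), so $\lambda$ is the only lift of $G$, and $Y'\simeq Y_{x'}$. Theorem \ref{classes} (ii) applies.

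(ii) It suffices to extend the given isometry to $\Lambda\ra\Lambda'$. Indeed, an extension maps $L,M,N$ to $L',M',N'$, so it is equivariant on $L$. The complements $M,M'$ have the same signature, and the given isometry identifies their discriminant forms. So we need that $M$ is unique in its genus, and that $O(M)$ maps onto the orthogonal group of $M^*/M$. By \cite{Ni}, Theorem 1.14.2, both hold for an even indefinite lattice of rank $\rho$ under two conditions. For each odd prime, the primary part of the discriminant group must have length at most $\rho-2$. If the $2$-primary part has length $\rho$, it must split off the discriminant form of an even unimodular $2$-adic plane scaled by two.

The holomorphic Lefschetz formula for $\Omega^1_X$ shows that $M$ has rank $10$ or $11$. This is \cite{MM}, Proposition 3.5, the only result we use from that paper. The restriction $L^*\ra M^*$ is surjective and sends $l\in L$ to $(l+gl)/2$. Hence $2(M^*/M)$ is a quotient of $L^*/L$, and therefore cyclic. This gives the condition at odd primes. It also shows that if the $2$-primary part has length $\rho$, then $M\otimes\ZZ_2$ has an orthogonal summand $M_1(2)$ with $M_1$ unimodular of rank at least $\rho-1$. A unimodular $\ZZ_2$-lattice of rank at least three splits off an even unimodular plane, so the second condition holds too.

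(iii) As in the previous proof, $R$ is generated by $N$, $v$ and the vectors $(v+\delta)/2$ with $\delta\in\kappa$. So the isometry extends to $R\ra R'$ by $v\mapsto v'$, and (ii) applies.
\qed

\begin{remark}
In case (iii), the existence of any equivariant Hodge isometry of the second cohomology of the coverings implies that $Y$ and $Y'$ are birational. For hyperk\"ahler manifolds of $\KT$ type, the corresponding statement fails when $n-1$ has two distinct prime factors (\cite{Ma1}, Section 9).
\end{remark}

\section{Hilbert schemes and moduli spaces of sheaves}
\label{Hilbert}

Let $S$ be the K3 covering of an Enriques surface, and $n\geq3$ odd. Let $\Lambda=H^{\mathrm{ev}}(S,\ZZ)$ be the Mukai lattice, with $(r,l,s)^2=l^2-2rs$. We consider the Enriques manifold $\Hilb^n(S)/G$, for which $v=(1,0,1-n)$. If $S$ has Picard number ten, we also consider the Enriques manifolds $M_H(v)/G$ of \cite{OS1}, Theorem 5.3. Here $v=(r,l,s)$ is a primitive Mukai vector with $v^2=2n-2$ and $r+s$ odd, and $H$ is a general polarization.

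In both cases Mukai's Hodge isometry $v^\perp\ra H^2(X,\ZZ)$ is equivariant (\cite{OS2}, Section 3) and yields the embedding of Section \ref{Applications}. So $\epsilon=1$, and $N$ is the anti-invariant part of $H^2(S,\ZZ)$ with its Hodge structure.

\begin{theorem}
\label{hilbert birational}
For each of these Enriques manifolds, the image of $p:\shM\ra\shD$ is the complement of the $\delta^\perp$ with $\delta\in N$ and $\delta^2=-2$. Every $M_H(v)/G$ is birational to $\Hilb^n(S)/G$. Every deformation of one of these manifolds is birational to $\Hilb^n(S')/G$ for an Enriques surface $S'/G$, which is unique up to isomorphism.
\end{theorem}

\proof
Since $r$ or $s$ is odd and $N\subset H^2(S,\ZZ)$, the set $\kappa$ is empty. So the first two assertions follow from Proposition \ref{explicit image} and Theorem \ref{hodge torelli} (iii). By \cite{Ho} and \cite{Na}, each point outside these hyperplanes is the period of an Enriques surface, and two Enriques surfaces are isomorphic if and only if their lattices $N$ are Hodge isometric. Together with Theorem \ref{hodge torelli} (iii), this gives the last assertion.
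\qed

\medskip
Beckmann \cite{Be} proved a related birationality statement for moduli of sheaves on the Enriques surface itself.

Next we compute $K$ and $\shH_K$. Let $E_{10}$ be the even unimodular lattice of signature $(1,9)$, viewed as the numerical lattice of $S/G$. Write $\tilde D$ for the pullback to $S$ of $D\in E_{10}\otimes\RR$, so that $\tilde D^2=2D^2$. We recall some standard facts (see \cite{CD}, \cite{Na}). Each $\xi\in H^2(S,\ZZ)$ has the form
$$
\xi=\tilde b/2+y,\qquad b\in E_{10},\quad y\in N^*,
$$
and the pairs $(b,y)$ that occur form the graph of an isomorphism $E_{10}/2E_{10}\simeq N^*/N$. All $y\in N^*$ have integral square. A nonzero class $b+2E_{10}$ contains a primitive isotropic vector if $b^2/2$ is even, and a vector of square $-2$ otherwise.

For $D^2>0$, let $\Phi(D)$ be the minimum of $|D\cdot f|$ over all nonzero isotropic $f\in E_{10}$. Then $\Phi(D)^2\leq D^2$ by \cite{CD}, Corollary 2.7.1, and continuity. In particular, a vector of square two is the sum of two isotropic vectors with product one. Combining this with the Hodge index theorem, we get for nonzero $b\in E_{10}$
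\begin{equation}
\label{phi}
|D\cdot b|\geq\Phi(D)\ \text{ if }b^2=0,\qquad
|D\cdot b|\geq\max(2,\sqrt{b^2})\,\Phi(D)\ \text{ if }b^2>0 .
\end{equation}
Let $\eta$ be half the class of the exceptional divisor on $\Hilb^n(S)$. Up to sign, it is the vector $(1,0,n-1)$. The first formula below is analogous to Nuer's description \cite{Nu} of the nef cone of $\Hilb^n(S/G)$.

\begin{theorem}
\label{hilbert biregular}
For $Y=\Hilb^n(S)/G$ we have
$$
K=\{\tilde D-t\eta\mid 0<nt<2\Phi(D)\}
\quadand
\shH_K=\bigcup_{y\in N^*,\ y^2\in\{-1,-2\}}\shD\cap y^\perp,
$$
where $D$ runs through the positive cone. A deformation of $Y$ with period outside $\shH_K$ is isomorphic to some $\Hilb^n(S')/G$.
\end{theorem}

\proof
Let $K_0$ be the set on the right of the first formula. It is an open convex subset of $C$ and contains ample classes. Let $a=(r,\tilde b/2+y,s)$ be a wall vector, and put $m=r(n-1)+s$. Condition \eqref{wall} reads
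$$
b^2\geq4rs-4-2y^2\quadand(r-1)(n-1)\leq s\leq(r+1)(n-1).
$$
After changing the sign of $a$ we have $m\geq0$, and then $r,s\geq0$. If $a$ is orthogonal to $\tilde D-t\eta\in K_0$, then $|D\cdot b|=mt$.

We claim that $a^\perp$ misses $K_0$ if $y=0$ or $y^2\leq-3$. If $b=0$, then $y=0$ and $m>0$, and the claim is clear. Otherwise it suffices to prove
\begin{equation}
\label{estimate}
|D\cdot b|\geq2\Phi(D)\max(1,m/n).
\end{equation}
For $y^2\leq-3$ we have $b^2\geq4rs+2$. For $y=0$ we have $b=2b'$, where $b'^2\geq rs-1$ is even. In both cases \eqref{phi} gives \eqref{estimate} when $m\leq n$.

Suppose $m>n$. Then $1\leq r\leq s\leq r(n-1)^2$, so that
\begin{equation}
\label{identity}
n^2rs-m^2=(s-r)\bigl(r(n-1)^2-s\bigr)\geq0 .
\end{equation}
This yields \eqref{estimate} when $b^2\geq4rs$. The remaining case is $y=0$ and $b'^2=rs-1>0$, with $r,s$ odd. Here $|D\cdot b|\geq4\Phi(D)$, so we may assume $m>2n$. If $r=1$, then $n+2\leq s\leq2n-3$, so $n\geq5$ and both factors in \eqref{identity} are at least $n$. If $r\geq3$, the factors are at least $2(n-2)$ and $2n-1$. Either way their product is at least $n^2$. Hence $m^2\leq n^2b'^2$, and \eqref{phi} proves the claim.

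The case $y=0$ shows that $K_0\subset K$. The wall vectors $(0,0,1)$ and $(1,\pm\tilde f,1)$, with $f$ primitive isotropic, cut out the hyperplanes $t=0$ and $nt=2D\cdot f$ that bound $K_0$. So $K=K_0$.

The set $\shD\cap a^\perp=\shD\cap y^\perp$ is empty if $y\neq0$ and $y^2\geq0$. By the claim, only $y^2=-1,-2$ can contribute to $\shH_K$. We check that all such $y$ do. If $y^2=-1$, choose $\xi=\tilde b/2+y\in H^2(S,\ZZ)$ with $b^2=-2$. Then $(0,\xi,0)$ is a wall vector, and its hyperplane $D\cdot b=0$ meets $K$. If $y^2=-2$ and $y\in N$, then $y^\perp$ already belongs to $\shH$. If $y^2=-2$ and $y\notin N$, choose $\xi=\tilde f/2+y$ with $f$ primitive isotropic, on the boundary of the positive cone. One of the wall vectors $(0,\xi,\pm(n-1))$ cuts out $D\cdot f=(n-1)t$. This hyperplane meets $K$: take an integral $D$ in the positive cone with $D\cdot f=1$, and $t=1/(n-1)$.

Finally, the marked deformations of the surface $S/G$ realize every period in $\shD\smallsetminus\shH$, and their Hilbert schemes give points of $\shM$. So the last assertion follows from Theorem \ref{global torelli} (iii).
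\qed

\begin{remark}
The hyperplanes with $y^2=-1$ correspond to nodal Enriques surfaces, where the Mukai flops of \cite{OS2}, Proposition 4.2 occur. Those with $y^2=-2$ and $y\notin N$ are a second source of nonseparated points.
\end{remark}

Birational hyperk\"ahler manifolds are deformation equivalent \cite{Hu1}. For Enriques manifolds this fails. In particular, birational Enriques manifolds need not give nonseparated points, contrary to \cite{OS2}, Remark 4.3.

\begin{theorem}
\label{many classes}
Suppose that $S$ has Picard number ten. Two manifolds $M_H(v)/G$ and $M_{H'}(v')/G$ of dimension $2n$ whose Mukai vectors have ranks $1\leq r<r'$ with $2rr'\leq n-1$ are not deformation equivalent. For every odd $n\geq3$, the birational class of $\Hilb^n(S)/G$ contains at least
$$
\max\bigl(2,\lfloor\sqrt{(n-1)/2}\rfloor\bigr)
$$
manifolds of the form $M_H(v)/G$, no two of which are deformation equivalent.
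\end{theorem}

\proof
The ample cone of $M_H(v)/G$ is the generic chamber $K$, because the Picard lattice of the covering is $M$. The isotropic vector $w=(0,0,-1)$ has $(w,v)=r$. The hyperplane $w^\perp\subset M_\RR$ consists of the classes $\hat D=(0,\tilde D,\tilde D\cdot l/r)$, with $\hat D^2=2D^2$. If $\tilde D$ is rational and close to $H$, it defines the same moduli space as $H$. Up to a fixed sign, $\hat D$ is then the semiample class giving the Donaldson--Uhlenbeck morphism (\cite{HL}, Theorem 8.2.8). So the closure $\overline K$ of $K$ in $C$ contains a nonempty open subset of $w^\perp$.

Assume that the two manifolds are deformation equivalent. Parallel transport identifies their generic chambers. So there is a primitive isotropic $w'\in\Lambda^G$ with $(w',v)=r'$ such that $\overline K$ contains a nonempty open subset of $w'^\perp$ as well. Put $k=(w,w')$. The projections $u,u'\in M_\QQ$ of $w,w'$ satisfy
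$$
u^2=-r^2/v^2,\qquad u'^2=-r'^2/v^2,\qquad(u,u')=k-rr'/v^2 .
$$

We first show that all of $\overline K$ is close to $w^\perp$. Let $\alpha=\hat D+tu\in\overline K$. Choose an isotropic $f\in E_{10}$ with $0<|D\cdot f|\leq\sqrt{D^2}$ and $t(D\cdot f)\geq0$. Put $j_0=n+1-r$, and choose the last entry of $a=(0,\tilde f,*)$ so that $j=(a,v)$ satisfies $j_0\leq j\leq n$. If $j<n$, then $a$ is a wall vector. If $j=n$, then $v-a$ is one. So the function
$$
(\alpha,a)=2D\cdot f-trj/v^2
$$
does not change sign on $\overline K$. The number $D\cdot f$ has constant sign on $C$, and $\overline K$ contains points with $t=0$. Hence $|t|rj_0/v^2\leq2\sqrt{D^2}$, and
$$
\alpha^2=2D^2-t^2r^2/v^2\geq2D^2(1-2v^2/j_0^2).
$$
Our hypothesis gives $r\leq(n-1)/4$. Thus $j_0\geq\frac34(n-1)+2$, and $j_0^2\geq6(n-1)=3v^2$. We conclude that $2D^2\leq3\alpha^2$.

Now take $\alpha\in\overline K$ orthogonal to $w'$. The projection of $u$ to the negative definite space $\alpha^\perp\subset M_\RR$ has square $u^2\cdot2D^2/\alpha^2$. The Cauchy--Schwarz inequality gives $(u,u')^2\leq3u^2u'^2$, that is,
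$$
\bigl(kv^2/(rr')-1\bigr)^2\leq3 .
$$
As $v^2/(rr')\geq4$, this forces $k=0$.

Consequently $w'+w$ and $w'-w$ are isotropic. They are wall vectors, because $0<r'\pm r\leq n-1$. The vector $r'w-rw'\in M$ is isotropic, and nonzero since $w,w'$ are primitive and $r\neq r'$. So no point of $C$ is orthogonal to both $w$ and $w'$. Choose $\beta\in\overline K\cap w^\perp$ and $\beta'\in\overline K\cap w'^\perp$. Then
$$
(\beta,w'\pm w)=(\beta,w')\neq0\quadand(\beta',w'\pm w)=\pm(\beta',w)\neq0 .
$$
So one of the two walls strictly separates $\beta$ from $\beta'$, a contradiction.

Every rank $r\geq1$ occurs: take $s\in\{0,1\}$ with $r+s$ odd, and $l=\tilde b$ with $b$ primitive of square $n-1+rs$. Together with Theorem \ref{hilbert birational}, this gives the bound $\lfloor\sqrt{(n-1)/2}\rfloor$. For the bound $2$, take such a vector with $r=2$. The sublattice of $\Lambda^G$ orthogonal to the facet $w^\perp$ of $K$ is then generated by $v,w$, and has discriminant $-4$. By Theorem \ref{hilbert biregular}, the facets for the Hilbert scheme give only the discriminants $-1$ and $-n^2$.
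\qed

\begin{question}
The bound uses only one kind of facet. How fast does the number of $\Gamma$-orbits of generic chambers really grow with $n$?
\end{question}

\section{Periods for generalized Kummer varieties}
\label{Kummer}

Let $n\geq3$ be odd and $m=n+1$. Let $A=E_1\times E_2$ be a product of elliptic curves. Choose $\tau_1\in E_1$ of order two, and $\tau_2\in E_2[m]$ with $\frac m2\tau_2\neq0$. The involution
$$
g(z_1,z_2)=(z_1+\tau_1,\,-z_2+\tau_2)
$$
preserves $X=\Km^n(A)\subset\Hilb^m(A)$. An invariant cycle of degree $m$ is a sum of $m/2$ orbits, so its sum in $A$ has second coordinate $\frac m2\tau_2\neq0$. Hence the action on $X$ is free. This is the example $Y=X/G$ of \cite{OS1}, Section 6.

Here $N=H^1(E_1,\ZZ)\otimes H^1(E_2,\ZZ)$ is unimodular, so $\shH=\emptyset$ by Proposition \ref{explicit image}. The domain $\shD=\HH\times\HH$ parametrizes the periods of the two curves. We choose homology bases in which $\tau_1$ and $\frac m2\tau_2$ both have stabilizer $\Gamma_0(2)\subset\SL_2(\ZZ)$.

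\begin{theorem}
\label{kummer group}
The group $\Gamma$ acts on $\HH\times\HH$ as $\Gamma_0(2)\times\Gamma_0(2)$. So the birational class of $Y$ determines, and is determined by, the isomorphism classes of the pairs $(E_1,\tau_1)$ and $(E_2,\frac m2\tau_2)$.
\end{theorem}

\proof
Put $Q=\SL_2(\ZZ)^2$. The group $A[m]\rtimes Q$ acts on the natural family of generalized Kummer varieties over $\HH\times\HH$. Since the base is simply connected, this family is a pullback of $\foX$. By \cite{BNS} we have $\Aut_0(X)=A[m]\rtimes\{\pm1\}$. So Proposition \ref{extension} embeds $A[m]\rtimes Q$ into $\Pi$, as the full preimage of the image $\bar Q\subset O(L)$ of $Q$.

The group $\bar Q$ acts trivially on $M$. On $N$ it has index two in the group of isometries preserving $\shD$, and the other coset exchanges the factors of $\HH\times\HH$. Now let $\pi\in\Pi$ commute with $g$ and preserve $\shD$. Then $\pi$ preserves $M$ and $N$, so it normalizes $A[m]\rtimes Q$. It also normalizes $A[m]$, which is generated by the elements of $\Aut_0(X)$ of order greater than two.

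Suppose that $\pi$ exchanges the factors of $\HH\times\HH$. Then it exchanges the factors of $Q$ modulo the center, and hence their commutator subgroups $Q_1,Q_2$. The subgroups $(q-1)A[m]$ with $q\in Q_i$ generate $E_i[m]$, as the commutator $q=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ shows. So $\pi$ exchanges $E_1[m]$ and $E_2[m]$. But conjugation by $g$ acts on these groups as $+1$ and $-1$. Since $m>2$, this is a contradiction.

Thus $\pi$ acts on $\shD$ like an element of $Q$. The affine map with linear part $(q_1,q_2)\in Q$ and translation $(b_1,b_2)\in A[m]$ conjugates $g$ into the involution defined by $(q_1\tau_1,\,q_2\tau_2+2b_2)$. So the centralizer of $g$ in $A[m]\rtimes Q$ has image $\Gamma_0(2)^2$ in $Q$. This centralizer is normalized by $\pi$. As $\Gamma_0(2)$ is its own normalizer in $\SL_2(\ZZ)$, the first assertion follows. The second is now Theorem \ref{classes} (iii).
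\qed

\begin{remark}
Let $E_1,E_2$ be general. There are nine choices for the two points of order two, and one may also interchange the roles of the curves. This gives eighteen Enriques manifolds that are deformation equivalent and pairwise nonbirational. All have the same covering $X$ and the same action on $H^2(X,\ZZ)$. So in Theorem \ref{classes} one cannot replace the centralizer in $\Pi$ by the centralizer in $\Mon$.
\end{remark}

The surjectivity of the period map for this example was noted in \cite{OS2}, Question 3.8. It does not persist for all Enriques manifolds of generalized Kummer type. To see this we use hyperk\"ahler rotation, in the way Hitchin \cite{Hi} did for K3 surfaces. Let $U$ denote the hyperbolic plane.

\begin{theorem}
For every odd $n\geq3$ there is an Enriques manifold of generalized Kummer type, of dimension $2n$ and index two, with $M=U$ and $N=U^2\oplus\langle-2m\rangle$. Its period domain has dimension three, and its period map is not surjective. The missing hyperplanes are the $a^\perp$ with $a\in R\simeq U^3$ and
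$$
a^2=2k\geq0,\qquad0<b=(a,v)\leq m,\qquad b^2>4km,
$$
and every such pair $(k,b)$ occurs.
\end{theorem}

\proof
Let $A=\CC^2/\ZZ[i]^2$, and write its points as $x+iy$ with $x,y\in\RR^2/\ZZ^2$. Choose $\tau_1,\tau_2\in\RR^2/\ZZ^2$ of orders $2$ and $m$. The antiholomorphic involution $g(x,y)=(x+\tau_1,-y+\tau_2)$ acts freely on $\Km^n(A)$, for the same reason as above.

Choose a K\"ahler class $\alpha$ with $g_*\alpha=-\alpha$. By uniqueness, $g$ preserves the associated Ricci-flat metric. Scale the symplectic form so that $g_*\sigma=\overline\sigma$. Then $g$ also preserves the real part of $\sigma$. It is therefore holomorphic for the complex structure in the twistor family whose K\"ahler form is a positive multiple of this real part. Let $Y$ be the quotient for this complex structure.

The involution sends the class of the exceptional divisor to its negative. So $M$ is generated by $dx_1\wedge dx_2$ and $dy_1\wedge dy_2$, and $M\simeq U$. Hence $R\simeq U^3$. In suitable hyperbolic bases $e_i,f_i$ we have $v=e_1+mf_1$, which gives $N$. The description of $\shH$ follows from Proposition \ref{explicit image}, where $b^2>4km$ says that the projection of $a$ has negative square. The vector $a=bf_1+e_2+kf_2$ realizes $(k,b)$. Taking $(k,b)=(0,1)$, we see that $\shH\neq\emptyset$.
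\qed

\end{document}
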